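\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Melnikov functions of quasi-homogeneous centers]
{On the zeros of the Melnikov functions of quasi-homogeneous centers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article we give a short proof of a theorem of Gavrilov, He and Xiao, which bounds the number of zeros of the first non-vanishing Melnikov function, of any order, of a polynomially perturbed quasi-homogeneous center. We let the weighted dilations act on the coefficients of the perturbation. This shows that the Melnikov function is a Laurent polynomial with prescribed exponents, and the dilation of ratio $-1$ shows that it is even or odd. Descartes' rule of signs then gives the bound. The proof uses no first integral, no polar coordinates and no induction on the order. As applications, we obtain directly the finite cyclicity of the period annulus, and its exact value in an example.
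\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the limit cycles which are born from the periodic orbits of a planar polynomial vector field
\begin{equation}\label{X0}
X_0:\quad \dot x=P(x,y),\qquad \dot y=Q(x,y)
\end{equation}
that is quasi-homogeneous and has a center at the origin. Its periodic orbits fill the annulus $U=\R^2\setminus\{(0,0)\}$. The \emph{cyclicity} of $U$ in a deformation of $X_0$ is the supremum, over the compact sets $K\subset U$, of the number of limit cycles that can tend to $K$ as the deformation tends to $X_0$. Estimating it is a case of the infinitesimal Hilbert 16th problem, see \cite{GN,Rou}.

Consider a deformation, analytic in $\epsilon$,
\begin{equation}\label{Xe}
\dot x=P+\sum_{i\ge1}\epsilon^iP_i(x,y),\qquad
\dot y=Q+\sum_{i\ge1}\epsilon^iQ_i(x,y),
\end{equation}
where the polynomials $P_i,Q_i$ have degree at most $n$. On a transverse section with coordinate $h$, its return map is either the identity or of the form
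\begin{equation}\label{ret}
\Pi_\epsilon(h)=h+\epsilon^kM_k(h)+O(\epsilon^{k+1}),\qquad M_k\not\equiv0 .
\end{equation}
One calls $M_k$ the \emph{first non-vanishing Melnikov function}. The number of its zeros, counted with multiplicity, bounds the cyclicity of $U$ in \eqref{Xe}.

For $k=1$ this number was estimated by Li, Llibre, Yang and Zhang \cite{LLYZ} and by Gavrilov, Gin\'e and Grau \cite{GGG}. For arbitrary $k$, Iliev \cite{Iliev} treated the harmonic oscillator, and Fran\c{c}oise, He and Xiao \cite{FHX} treated quasi-homogeneous Hamiltonians. The general case is the main theorem of Gavrilov, He and Xiao \cite[Theorem 4.1]{GHX}. Their proof, the only one known to us, starts from a characterization of quasi-homogeneous centers and runs Fran\c{c}oise's algorithm \cite{F} in Lyapunov's generalized polar coordinates. Three inductions on $k$ then establish the periodicity, the exponents and the symmetries of the functions produced by the algorithm. The last of these splits into three cases, according to the parities of the weights.

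Our purpose is to prove the same theorem without computing $M_k$. We regard the coefficients $\lambda$ of the perturbation as independent variables. A weighted dilation of ratio $h$ acts on them by a diagonal map $\lambda\mapsto h\cdot\lambda$, and in a suitable coordinate the return map satisfies
\begin{equation}\label{key}
\Pi(h,\lambda)=h\,\Pi(1,h\cdot\lambda)\qquad\text{for all real }h\neq0 .
\end{equation}
The Taylor series of $\Pi(1,\cdot)$ gives the exponents of $M_k$ for every $k$. Since $h$ and $-h$ label the same periodic orbit, $M_k$ is even or odd. These two facts prove the theorem.

The closest earlier argument is the proof of \cite[Theorem 1]{GGG}, and the idea of conjugating the return map by a dilation is found there. It is applied to one monomial at a time, and the results are added by the linearity of $M_1$, which confines that proof to $k=1$. The same paper uses a reflection to cancel terms of $M_1$ in an example. What we add is the joint action on all the coefficients, for both signs of $h$. This replaces linearity and gives the full bound of \cite{GHX} at every order. Weights on the coefficients are familiar from the theory of Lyapunov constants \cite{CGMM}, as is the use of a negative radius to detect parity (see for instance \cite{GGiG}). That $M_k$ does not depend on the section is also known \cite[Proposition 1]{GI}; we include the short proof.

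Section \ref{center} describes the periodic orbits of $X_0$, and Section \ref{return} establishes \eqref{key}. The main result, Theorem \ref{mainthm}, is stated and proved at the beginning of Section \ref{zeros}. The rest of that section and Section \ref{appl} contain consequences, which its proof does not need.

\section{Quasi-homogeneous vector fields with a center}\label{center}

Let $s_1,s_2$ be coprime positive integers, let $m$ be a positive integer, and put
$$
\Phi_h(x,y)=(h^{s_1}x,h^{s_2}y),\qquad d=s_1+s_2+m-1 .
$$
The vector field \eqref{X0} is \emph{$(s_1,s_2)$-quasi-homogeneous of weight degree $m$} if $P\circ\Phi_h=h^{s_1+m-1}P$ and $Q\circ\Phi_h=h^{s_2+m-1}Q$ for $h>0$. In terms of the one-form $\omega_0=Q\,dx-P\,dy$ this reads
\begin{equation}\label{hom}
\Phi_h^*\omega_0=h^d\omega_0 .
\end{equation}
Both sides are polynomial in $h$, so \eqref{hom} holds for negative $h$ as well.

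Suppose that the origin is a center. Fix an oriented periodic orbit $\gamma$ surrounding it, and a point $p\in\gamma$ at maximal distance from it. For $h\ne0$ set
$$
\gamma_h=\Phi_h(\gamma),\qquad p_h=\Phi_h(p),
$$
and give $\gamma_h$ the orientation carried over from $\gamma$ by $\Phi_h$.

\begin{lemma}\label{ovals}
The curves $\gamma_h$, $h>0$, are distinct periodic orbits which fill $U$. The curve $\gamma_{-h}$ is $\gamma_h$ with its orientation multiplied by $(-1)^{s_1+s_2}$. The arcs $L_+=\{p_h:h>0\}$ and $L_-=\{p_h:h<0\}$ are transverse to these orbits.
\end{lemma}

\begin{proof}
By \eqref{hom}, each $\gamma_h$ is a periodic orbit surrounding the origin. Two such orbits are equal or nested, so they are equal exactly when they enclose the same area. Since $\det\Phi_h=h^{s_1+s_2}$, the curves $\gamma_h$ and $\gamma_{h'}$ coincide exactly when $|h|=|h'|$, and the sign of the determinant gives the orientation. For $z\in U$ the path $\Phi_h(z)$, $h>0$, runs from the origin to infinity and so meets $\gamma$. Hence the orbits fill $U$.

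The tangent to $\gamma$ at $p=(x_0,y_0)$ is orthogonal to $p$, whereas the tangent vector $(s_1x_0,s_2y_0)$ of $L_+$ is not. So $L_+$ is transverse to $\gamma$ at $p$, and applying $\Phi_h$ gives transversality at every $p_h$.
\end{proof}

\section{The return map of perturbed quasi-homogeneous vector fields}\label{return}

All sections below are analytic. Return maps and transition maps are therefore analytic in the initial point and the parameters.

\subsection{Change of section}

\begin{lemma}\label{change}
Let the return map of \eqref{Xe} on one transverse section be \eqref{ret}. Take a second section, and let $T(h)$ be the coordinate at which it meets the orbit of $X_0$ through the point $h$ of the first. Then the return map on the second section is $\tilde\Pi_\epsilon=\mathrm{id}+\epsilon^k\tilde M_k+O(\epsilon^{k+1})$, where
$$
\tilde M_k(T(h))=\pm T'(h)M_k(h).
$$
The sign is $+$ if the two return maps go round in the same direction, and $-$ otherwise.
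\end{lemma}

\begin{proof}
Let $T_\epsilon=T+O(\epsilon)$ be the transition map of \eqref{Xe} from the first section to the second. Then $\tilde\Pi_\epsilon\circ T_\epsilon=T_\epsilon\circ\Pi_\epsilon^{\pm1}$ and $\Pi_\epsilon^{\pm1}=\mathrm{id}\pm\epsilon^kM_k+O(\epsilon^{k+1})$. By Taylor's formula,
$$
\tilde\Pi_\epsilon(T_\epsilon(h))=T_\epsilon(h)\pm\epsilon^kT'(h)M_k(h)+O(\epsilon^{k+1}).
$$
Now substitute $h=T_\epsilon^{-1}(u)=T^{-1}(u)+O(\epsilon)$.
\end{proof}

In particular, the order $k$ and the number of zeros of $M_k$, with their multiplicities, do not depend on the section, its coordinate or the direction.

\subsection{The scaling identity}

Let $\eta_1,\dots,\eta_N$ be the monomial one-forms $x^ay^b\,dx$ and $x^ay^b\,dy$ with $a+b\le n$. Counting $dx$ as a factor $x$ and $dy$ as a factor $y$, we have $\Phi_h^*\eta_\nu=h^{d+w_\nu}\eta_\nu$, where each $w_\nu$ has the form
\begin{equation}\label{weights}
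w_\nu=is_1+js_2-d,\qquad i,j\in\Z_{\ge0},\quad 1\le i+j\le n+1 .
\end{equation}
For $\lambda\in\R^N$ and $h\neq0$ put
$$
\omega_\lambda=\omega_0+\sum_{\nu=1}^N\lambda_\nu\eta_\nu,\qquad
h\cdot\lambda=(h^{w_1}\lambda_1,\dots,h^{w_N}\lambda_N).
$$
For fixed $h\ne0$ and small $\lambda$, follow the leaf of $\omega_\lambda=0$ from $p_h$ once round, close to the oriented curve $\gamma_h$, until it returns to the same arc $L_\pm$. Denote the endpoint by $p_{\Pi(h,\lambda)}$. Since $\Pi(1,0)=1$, there is a convergent Taylor series
\begin{equation}\label{f}
f(\lambda):=\Pi(1,\lambda)-1=\sum_{|\alpha|\ge1}c_\alpha\lambda^\alpha ,
\end{equation}
in multi-index notation. We write $\langle w,\alpha\rangle=\sum_\nu w_\nu\alpha_\nu$.

\begin{proposition}\label{scaling}
For every real $h\ne0$ and all sufficiently small $\lambda$,
\begin{equation}\label{series}
\Pi(h,\lambda)=h\,\Pi(1,h\cdot\lambda)
=h+\sum_{|\alpha|\ge1}c_\alpha\lambda^\alpha h^{1+\langle w,\alpha\rangle}.
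\end{equation}
\end{proposition}

\begin{proof}
We have $\Phi_h^*\omega_\lambda=h^d\omega_{h\cdot\lambda}$. So $\Phi_h$ maps the arc of a leaf of $\omega_{h\cdot\lambda}=0$ which runs along $\gamma_1$ from $p_1$ to $p_u$, where $u=\Pi(1,h\cdot\lambda)$, onto an arc of a leaf of $\omega_\lambda=0$ which runs along $\gamma_h$ from $p_h$ to $p_{hu}$. This is the first equality, and the second follows from \eqref{f}.
\end{proof}

\section{The zeros of the Melnikov functions and the cyclicity}\label{zeros}

As in \cite{GHX}, define
$$
\begin{aligned}
\mathcal S_k&=\{is_1+js_2-ld:\ i,j,l\in\Z_{\ge0},\ 1\le l\le k,\ l\le i+j\le l(n+1)\},\\
\tilde{\mathcal S}_k&=\{q\in\mathcal S_k:\ q\equiv s_1+s_2 \pmod 2\}.
\end{aligned}
$$
Thus $\tilde{\mathcal S}_k$ consists of the even elements of $\mathcal S_k$ if $s_1,s_2$ are both odd, and of the odd elements if $s_1+s_2$ is odd. It is the set written $\tilde{\mathcal S}^{(s_1,s_2,m)}_{n+1,k}$ in \cite{GHX}.

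\begin{theorem}[{\cite[Theorem 4.1]{GHX}}]\label{mainthm}
Let \eqref{X0} be $(s_1,s_2)$-quasi-homogeneous of weight degree $m$, with a center at the origin, and let $\deg P_i,\deg Q_i\le n$ in \eqref{Xe}. Then the first non-vanishing Melnikov function $M_k$ of \eqref{Xe} has at most $\sharp\tilde{\mathcal S}_k-1$ zeros on $(0,+\infty)$, counted with multiplicity.
\end{theorem}

\begin{proof}
By Lemma \ref{change} we may use the section $L_+$. The foliation of \eqref{Xe} is $\omega_{\lambda(\epsilon)}=0$ for an analytic arc with $\lambda(0)=0$. Substitute this arc in \eqref{series}. As $\lambda(\epsilon)^\alpha=O(\epsilon^{|\alpha|})$, only the terms with $1\le|\alpha|\le k$ contribute to the coefficient of $\epsilon^k$. For such a term, $\langle w,\alpha\rangle$ is a sum of $l=|\alpha|$ numbers of the form \eqref{weights}, so it lies in $\mathcal S_k$. Hence the coefficient of $\epsilon^k$ in $\Pi(h,\lambda(\epsilon))$ is
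$$
M_k(h)=\sum_{q\in\mathcal S_k}a_qh^{q+1},
$$
with the same real constants $a_q$ for $h>0$ and for $h<0$.

Apply Lemma \ref{change} to the sections $L_+$ and $L_-$. By Lemma \ref{ovals} we have $T(h)=-h$, and the sign is $(-1)^{s_1+s_2}$. Therefore
$$
M_k(-h)=(-1)^{s_1+s_2+1}M_k(h),
$$
so $a_q=0$ unless $q\equiv s_1+s_2\pmod2$. Thus $M_k$ is a non-zero Laurent polynomial with at most $\sharp\tilde{\mathcal S}_k$ terms. By Descartes' rule of signs it has at most $\sharp\tilde{\mathcal S}_k-1$ positive zeros, counted with multiplicity.
\end{proof}

\subsection{An explicit bound}

The next formula combines the cases of \cite[Theorem 4.8]{GHX}. The counting argument is theirs.

\begin{corollary}
In Theorem \ref{mainthm} assume also that $s_1\ge s_2$ and $n\ge m$. Let $\delta\in\{0,1\}$ be the residue of $s_1+(k+1)s_2$ modulo $2$. Then the number of positive zeros of $M_k$ is at most
$$
\left\lfloor\frac{k\big((n+1)s_1-s_2\big)-\delta}{2}\right\rfloor .
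$$
\end{corollary}

\begin{proof}
The map $\Phi_{-1}$ sends $X_0$ to $(-1)^{m-1}X_0$ and multiplies the orientation of $\gamma$ by $(-1)^{s_1+s_2}$. These two signs must agree, so $d$ is even. The numbers \eqref{weights} lie between $a=s_2-d<0$ and $b=(n+1)s_1-d\ge(m-1)(s_1-1)\ge0$, whence $\mathcal S_k\subset[ka,kb]$. The least integer of this interval with the parity of $s_1+s_2$ is $ka+\delta$. So $\sharp\tilde{\mathcal S}_k-1\le(kb-ka-\delta)/2$.
\end{proof}

\subsection{Finiteness of the cyclicity}

In \cite{GHX} the finite cyclicity of $U$ is deduced with the help of a reduction to one-parameter deformations, which rests on Hironaka's desingularization, see \cite{GN}. With \eqref{series} at hand, Bautin's classical division argument (see \cite{Rou}) is enough.

\begin{proposition}
The cyclicity of $U$ in the family $\omega_\lambda=0$ of all perturbations of degree at most $n$ is finite.
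\end{proposition}

\begin{proof}
For $q\in\Z$ let $f_q$ be the part of weight $q$ of \eqref{f}, that is, the sum of the terms with $\langle w,\alpha\rangle=q$. The ring of convergent power series in $\lambda$ is Noetherian and local; let $\mathfrak m$ be its maximal ideal. The ideal $I$ generated by all the $f_q$ is generated by the $f_e$ with $e$ in some finite non-empty set $E$.

For $q\notin E$ write $f_q=\sum_{e\in E}g_ef_e$. We may replace $g_e$ by its part of weight $q-e\ne0$, which has no constant term, so $f_q\in\mathfrak mI$. It follows that $f-\sum_{e\in E}f_e$ lies in $\mathfrak mI+\mathfrak m^r$ for every $r$, and hence in $\mathfrak mI$ by Krull's intersection theorem. Thus $f=\sum_{e\in E}f_eu_e$ with $u_e(0)=1$, and \eqref{series} becomes
$$
\Pi(h,\lambda)-h=\sum_{e\in E}f_e(\lambda)\,h^{e+1}u_e(h\cdot\lambda).
$$
Fix a compact interval $J\subset(0,+\infty)$. As $\lambda\to0$, the functions $h^{e+1}u_e(h\cdot\lambda)$ tend to $h^{e+1}$ uniformly on $J$, with all derivatives. Wronskians of distinct powers of $h$ have no zeros on $J$, so for small $\lambda$ the same holds for these functions, which therefore form a Chebyshev system on $J$. So $\Pi(\cdot,\lambda)$ has at most $\sharp E-1$ isolated fixed points in $J$, and this bound does not depend on $J$.
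\end{proof}

\section{Application}\label{appl}

We finish with the example of \cite[Section 5]{GHX}. Let $H=\frac14x^4+\frac12y^2$, so that $(s_1,s_2)=(1,2)$ and $d=4$, and consider
\begin{equation}\label{ex}
\begin{aligned}
dH&+(c_0+c_1x+c_2x^2+c_3y+c_4x^3+c_5xy)\,dx\\
&+(b_0+b_1x+b_2x^2+b_3y)\,dy=0 .
\end{aligned}
\end{equation}
By computing $M_1$, $M_2$ and $M_3$, Gavrilov, He and Xiao show that one limit cycle, and no more, can bifurcate from $U$ when the coefficients tend to zero along a straight line. The scaling identity gives this count for the whole family, from first order integrals alone.

\begin{theorem}
The cyclicity of $U$ in the ten-parameter family \eqref{ex} is one.
\end{theorem}

\begin{proof}
Take the coefficient $(1+b_3)y+b_0+b_1x+b_2x^2$ of $dy$ as the new variable $y$, and multiply the equation by $1+b_3$. It becomes $y\,dy+(g(x)+\ell(x)y)\,dx=0$, with $g$ a cubic close to $x^3$ and $\ell$ a small polynomial of degree at most one. An affine change of $x$ then gives
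\begin{equation}\label{lienard}
dH+(\lambda_0xy+\lambda_1y+\lambda_2x+\lambda_3)\,dx=0 .
\end{equation}
Both changes tend to the identity with the parameters, so it suffices to study the subfamily \eqref{lienard}. Here $(h\cdot\lambda)_i=h^{-i}\lambda_i$, and we may take $\gamma=\{H=\frac14\}$ and $p=(1,0)$.

The germ $f$ vanishes for $\lambda_1=\lambda_0=0$, where \eqref{lienard} is exact. It also vanishes for $\lambda_1=\lambda_3=0$, where \eqref{lienard} is invariant under $x\mapsto-x$. Hence
$$
f(\lambda)=\lambda_1A(\lambda)+\lambda_0\lambda_3B(\lambda)
$$
with $A,B$ analytic. Recall that in one turn along a leaf of $dF+\epsilon\eta=0$, the function $F$ changes by $-\epsilon\oint\eta+O(\epsilon^2)$. So $A(0)$ is a non-zero multiple of $\oint_\gamma y\,dx\ne0$. In the same way, by Green's formula, $\lambda_3B(0,0,0,\lambda_3)$ equals, up to a non-vanishing analytic factor,
$$
V(\lambda_3)=\iint_{H+\lambda_3(x-1)\le1/4}x\,dx\,dy .
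$$
Since $\gamma$ is symmetric in $x$,
$$
V'(0)=-\oint_\gamma\frac{x(x-1)}{|\nabla H|}\,ds=-\oint_\gamma\frac{x^2}{|\nabla H|}\,ds\ne0,
$$
and therefore $B(0)\ne0$.

By \eqref{series}, the fixed points of the return map are the solutions of
$$
\lambda_1\,h^2\,\frac{A(h\cdot\lambda)}{B(h\cdot\lambda)}=-\lambda_0\lambda_3 .
$$
On a compact interval of $(0,+\infty)$ and for small $\lambda$, the factor multiplying $\lambda_1$ is strictly monotone in $h$, so there is at most one isolated solution. For $\lambda_0=\lambda_3=\epsilon$, $\lambda_2=0$ and $\lambda_1=-\epsilon^2B(0)/A(0)$, with $\epsilon\neq0$ small, there is a simple solution near $h=1$.
\end{proof}

\end{document}
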